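\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Partitions inside a high-dimensional cube]{Partitions inside a high-dimensional cube:\\ many peaks and the Takagi function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_k$ be the number of $n$-dimensional Ferrers diagrams with $k$ cells that fit inside a cube of side $t$. For $n=2$ these are the coefficients of a Gaussian polynomial, and for $t=2$ they are the rank numbers of the free distributive lattice. For every fixed $t\ge 2$, we determine $\log a_k$ to second order as $n\to\infty$, for $k$ around the middle rank. The second term is a nowhere monotone function of Takagi type.

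It follows that, in every sufficiently large dimension $n$, the sequence $(a_k)$ has at least $n^{1/100}$ peaks, and that after rescaling these peaks become dense in the real line. Stanley and Zanello conjectured that shifted Ferrers shapes can produce arbitrarily many peaks. Our result shows that the higher-dimensional analog of this phenomenon occurs even for cubes.
\end{abstract}

\maketitle

\section{Introduction}

The Gaussian polynomials, which count by size the partitions inside a rectangle, are symmetric and unimodal. So are MacMahon's polynomials, which count the plane partitions inside a box (see \cite{Pr,St}). Whether unimodality persists for boxes of higher dimension is an old question, usually attributed to Stanley; we refer to \cite{St,We} for background.

Recall that an \emph{$n$-dimensional Ferrers diagram} is a finite order ideal of $\mathbb{N}^n$. We will simply call it a \emph{partition}, and call its elements \emph{cells}. Given such a diagram $\lambda$, let $G_\lambda(q)=\sum_k a_kq^k$, where $a_k$ is the number of partitions $\mu\subseteq\lambda$ having $k$ cells. A \emph{peak} of $G_\lambda$ is a run of equal consecutive coefficients that are larger than the coefficients adjacent to the run. For instance, the cube $\lambda=\{0,1\}^3$ gives
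$$G_\lambda(q)=1+q+3q^2+3q^3+4q^4+3q^5+3q^6+q^7+q^8,$$
which has one peak.

Stanton \cite{Stn} found planar shapes with two peaks, such as $(8,8,4,4)$. Stanley and Zanello \cite{SZ} found infinite families of nonunimodal shifted shapes. All the examples they constructed also have two peaks, and they conjectured that any number of peaks can occur. We do not settle their conjecture, which concerns planar shifted shapes. The goal of this paper is to describe what happens in high dimension, for the cube $\{0,\dots,t-1\}^n$. There the number of peaks is unbounded, and the peaks are governed by an explicit function.

Let $N$ be the size of the largest level of the cube, and let $\eps\in\{0,1/2\}$ be the fractional part of $(t-1)n/2$. Let $\varphi$ be the function of period 1 that takes the value $e(t-e)/t$ at $e/t$, for $e=0,\dots,t$, and is linear between these points. Writing $\{y\}$ for the fractional part of $y$, set
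$$\tau(y)=\sum_{j\ge0}t^{-j}\varphi(t^jy),\qquad
D(x)=x^2-\eps^2+\{x+\eps\}\bigl(1-\{x+\eps\}\bigr)+\tau(x+\eps).$$
When $t=2$, $\tau$ is Takagi's continuous, nowhere differentiable function. Our main result (Theorem \ref{main}) is that, if $k=t^n/2+xN$ and $|x|\le\log_2n$, then
\begin{equation}\label{formula}
\log_2a_k=N\left(1-\frac{6\,D(x)}{(t^2-1)\,n}+O\bigl(n^{-26/25}\bigr)\right).
\end{equation}

Earlier asymptotic work has mostly concerned the total $G_\lambda(1)$, which for $t=2$ is Dedekind's problem. In that case Kleitman and Markowsky \cite{KM} proved that $\log_2G_\lambda(1)=N(1+O(\log n/n))$. For arbitrary $t$, Falgas-Ravry, R\"aty and Tomon \cite{FRT} obtained the relative error $O(\log^3n/n)$. Both errors are larger than the second term of (\ref{formula}). For $t=2$, Korshunov \cite{Ko} and Sapozhenko \cite{Sa} found the asymptotics of $G_\lambda(1)$ itself. Jenssen, Malekshahian and Park \cite{JMP} refined them, and also counted partitions by their number of maximal cells. Korshunov's description of a typical partition locates the bulk of the sequence $(a_k)$ at $x=\pm\eps$, so nonunimodality for $t=2$ and large odd $n$ can already be read from his work. The ranks with other values of $x$ contain a doubly exponentially small fraction of all partitions, and we know of no previous estimate that detects their oscillation. Numerical estimates of the $a_k$ for small $n$ appear in \cite{CFWCZ}.

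In the next section, we will prove an asymptotically sharp isoperimetric inequality for two consecutive levels of the cube. We deduce it from the theorem of Harper and Lindsey \cite{Ha,Li}. That functions of Takagi type solve extremal problems of this kind is well known (see \cite{FMRT,Le}). In Section 3, we prove (\ref{formula}). The lower bound is a construction. The upper bound uses entropy, which was brought to Dedekind's problem by Pippenger \cite{Pi} and Kahn \cite{Ka}. We reveal the cells in a random order, as in Radhakrishnan's proof of Br\'egman's theorem \cite{Ra}, and average along a well-spread random chain, as in \cite{FRT}. The new step is to run the estimate twice: a first pass determines the local structure of a typical partition of size $k$, and that structure brings the relative error of the second pass below $1/n$. In the last section, we count peaks and state two conjectures.

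\section{Levels of the cube}

Throughout the paper, $t\ge2$ is fixed, $n$ is large, and implied constants depend only on $t$. Logarithms are in base 2. We write $\Ot(g)$ for $O(g\log^Cn)$ with $C$ constant, and call a quantity \emph{negligible} if it is $O(n^{-A})$ for every $A$. Set
$$P=\{0,\dots,t-1\}^n,\qquad \rho=\frac{(t-1)n}{2},\qquad \kappa=\frac{t^2-1}{6},\qquad K=n^{1/24}.$$
The \emph{level} $P_\ell$ consists of the cells with coordinate sum $\ell$, and $N_\ell=|P_\ell|$. Thus $N=N_{\lfloor\rho\rfloor}$, and $t^n=O(\sqrt nN)$ by Chebyshev's inequality. An \emph{edge} is a covering pair of $P$, and its two cells are \emph{neighbors}. It has \emph{type} $e$ if the coordinate that changes goes from $e-1$ to $e$. We put $w_e=e(t-e)$ for $0\le e\le t$; these are the familiar weights of the $\mathfrak{sl}_2$ action on a chain.

The \emph{content} of a cell is the vector recording how many times each value occurs in it. A cell is \emph{balanced} if every value occurs $n/t+O(\sqrt n\log n)$ times. We allow the constant here to be enlarged finitely many times, so a cell within $O(\sqrt n\log n)$ edges of a balanced cell is again balanced. A level $\ell$ is \emph{central} if $|\ell-\rho|\le\sqrt n\log n$. By Hoeffding's inequality, the number of cells that are unbalanced or lie on a noncentral level is a negligible multiple of $N$.

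We begin with the properties of $\tau$. Recall that the \emph{Hamming graph} on $\{0,\dots,t-1\}^m$ joins two vectors when they differ in exactly one coordinate.

\begin{lemma}\label{tau}
\begin{enumerate}
\item[(a)] The function $\tau$ is bounded, even and subadditive, it has period $1$, and $|\tau(y)-\tau(y')|=\Ot(|y-y'|+1/n)$.
\item[(b)] If $y\in t^{-m}\mathbb{Z}$ and $h=t^{-3m}$, then $\tau(y\pm h)\ge\tau(y)+mh$.
\item[(c)] A set of $\gamma t^m$ vertices of the Hamming graph is joined to its complement by at least $t^m\tau(\gamma)$ edges of that graph. Equality holds for an initial segment of the lexicographic order.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The value $\varphi(y)$ is a concave, nondecreasing function of the distance from $y$ to $\mathbb{Z}$, vanishing at 0. Hence $\varphi$ is subadditive, and so is $\tau$. Since $\varphi$ has Lipschitz constant $t-1$, we have $\tau(y)\le(t-1)J|y|+O(t^{-J})$ for every $J$. Take $J=\lceil\log n\rceil$.

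(b) In passing from $y$ to $y\pm h$, each term of the series with $j<m$ decreases by at most $(t-1)h$. Each term with $m\le j<3m$ increases by exactly $(t-1)h$, and the others remain zero.

(c) That initial segments are optimal is the theorem of Harper \cite{Ha} for $t=2$, and of Lindsey \cite{Li} in general. To count their boundary, group the vertices according to their first $j$ coordinates. At most one group is partly filled, and it is filled in proportion $\{t^j\gamma\}$. The $t^{m-j-1}$ lines of that group in direction $j+1$ are filled as evenly as possible, and a line containing $e$ vertices of the segment contributes $e(t-e)$ edges. So direction $j+1$ contributes $t^{m-j}\varphi(t^j\gamma)$, and we sum over $j$.
\end{proof}

Next we define a \emph{random chain} $S_0<S_1<\dots<S_{(t-1)n}$, with $S_\ell\in P_\ell$. Choose $S_{\lfloor\rho\rfloor}$ uniformly. From it, walk up to the top of $P$ and, independently, down to the bottom. At each step, choose an available edge of type $e$ with probability proportional to $w_e$. (For $t=2$, this is a uniform maximal chain.) Outside an event of negligible probability, all cells of the chain on central levels are balanced. Writing $z=\ell-\rho$, define
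$$\nu_\ell=\exp\left(-\frac{z^2-\eps^2}{\kappa n}+(1+z^2)n^{-4/3}\right).$$
Notice that $\nu_\ell$ decreases with $|z|$, and that $\nu_\ell\le1+O(n^{-4/3})$.

\begin{lemma}\label{chain}
Let $z=\ell-\rho=O(\sqrt n\log n)$, and let $S\in P_\ell$ be balanced. We have:
\begin{enumerate}
\item[(a)] $\displaystyle\PP(S_\ell=S)=\frac1N\exp\left(\frac{z^2-\eps^2}{\kappa n}+\Ot\bigl((1+z^2)n^{-3/2}\bigr)\right)$.
\item[(b)] For fixed $d$, a saturated chain with $d$ edges passing through $S$ is part of the random chain with probability $\Theta(n^{-d}\,\PP(S_\ell=S))$. If $z=O(K)$, an edge of type $e$ at $S$ is used with probability $(1+\Ot(n^{-1/2}))\,w_e/(\kappa nN)$.
\item[(c)] If $z=O(K)$, then $N_\ell/N=1-(z^2-\eps^2)/(\kappa n)+\Ot((1+z^2)n^{-3/2})$.
\end{enumerate}
Moreover, for any $g:P\to[0,1]$, up to a negligible error,
\begin{equation}\label{average}
\frac1N\sum_{S\in P}g(S)\le\sum_{\ell\text{ central}}\nu_\ell\,\E g(S_\ell).
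\end{equation}
\end{lemma}

\begin{proof}
For a cell $S$ with coordinates $S(i)$, the total weights of the edges below and above it are $W^-=\sum_iw_{S(i)}$ and $W^+=\sum_iw_{S(i)+1}$. Since $w_a-w_{a+1}=2a+1-t$, we have $W^--W^+=2z$. The averages of $w_a$ and of $w_a(2a+1-t)$ over $0\le a<t$ both equal $\kappa$. Therefore, if $S$ is balanced and $\ell>\lfloor\rho\rfloor$, the transition probabilities into $S$ from its lower neighbors add up to
\begin{align*}
\sum_i\frac{w_{S(i)}}{W^++2S(i)+1-t}
&=\frac{W^-}{W^+}-\frac{\kappa n+\Ot(\sqrt n)}{(W^+)^2}+O(n^{-2})\\
&=1+\frac{z^2-(z-1)^2}{\kappa n}+\Ot\bigl((1+|z|)n^{-3/2}\bigr).
\end{align*}
The same holds for all cells below $S$ and above level $\lfloor\rho\rfloor$, since they are balanced too. Multiplying these estimates level by level proves (a). The downward walk is symmetric.

Part (b) follows from (a), because at a balanced cell an edge of type $e$ is chosen with probability $w_e/(\kappa n+\Ot(\sqrt n))$. Summing (a) over $S$ gives (c). Finally, (a) implies $1/N\le\nu_\ell\,\PP(S_\ell=S)$, which gives (\ref{average}).
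\end{proof}

The following inequality is the source of the function $\tau$ in our upper bound.

\begin{proposition}\label{iso}
Let $|\ell-\rho|\le K$, let $f:P_{\ell-1}\cup P_\ell\to\{0,1\}$, and let $\alpha$ be the average of $f$ on $P_\ell$. Then
$$\PP\bigl(f(S_{\ell-1})\ne f(S_\ell)\bigr)\ge\frac{\tau(\alpha)-\Ot(n^{-1/4})}{\kappa n}.$$
\end{proposition}

\begin{proof}
Call the left side $\eta$. We may assume that $\eta=O(1/n)$, and we will ignore events of negligible probability. An edge is \emph{cut} if $f$ differs at its ends. Let $\eta_e$ be $t/(nN)$ times the number of balanced cut edges of type $e$. By Lemma \ref{chain}(b),
\begin{equation}\label{types}
\sum_ew_e\eta_e\le\bigl(1+\Ot(n^{-1/2})\bigr)\kappa t\eta.
\end{equation}

A \emph{move} is a list of bounded length of substitutions $a_i\to b_i$, with $\sum a_i=\sum b_i$. We apply it to a cell by choosing uniformly distinct positions holding the values $a_i$, and replacing these by the $b_i$. Let $T$ be uniform in $P_\ell$. A move can be performed on $T$ by unit steps, alternately down and up and in a fixed order, with each coordinate changing monotonically. Each step is then a random edge between our two levels, of a fixed type $e$. Its law is invariant under permutations of the coordinates, and the content of its upper cell differs from that of $T$ by a fixed bounded vector. The edges of this type and content form one orbit, whose size is $(1+\Ot(n^{-1/2}))n/t$ times that of the orbit of $T$. Hence the step is cut with probability at most $(1+\Ot(n^{-1/2}))\eta_e$. In particular,
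\begin{equation}\label{move}
\text{any given move changes $f(T)$ with probability $O(1/n)$.}
\end{equation}

Let $m=\lfloor n/t-\sqrt n\log n\rfloor$. Choose uniformly $m$ disjoint blocks of $t$ positions, on each of which $T$ takes all $t$ values. Adding a constant modulo $t$ to the entries of a block does not change the content. These operations generate a copy $\Gamma\subseteq P_\ell$ of the Hamming graph with $t^m$ vertices. They preserve the joint law of $T$ and the blocks, so $T$ is uniform in $\Gamma$. Let $\gamma$ be the average of $f$ on $\Gamma$. By Lemma \ref{tau}(c), $f$ differs at the ends of a random edge of $\Gamma$ with probability at least
$$\frac{2\,\E\tau(\gamma)}{m(t-1)}\ge\frac{2t\,\E\tau(\gamma)}{n(t-1)}.$$
On the other hand, crossing such an edge is the move $(a\to a+s\bmod t)_{0\le a<t}$, with $s$ uniform in $\{1,\dots,t-1\}$. These $t-1$ moves use each substitution $a\to b$ with $a\ne b$ exactly once, so together they make $2w_e$ steps of type $e$. By (\ref{types}), the same probability is at most $(1+\Ot(n^{-1/2}))2\kappa t\eta/(t-1)$. Thus $\kappa n\eta\ge\E\tau(\gamma)-\Ot(n^{-1/2})$. By Lemma \ref{tau}(a), it remains to show that $\E|\gamma-\alpha|=\Ot(n^{-1/4})$.

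Let $\mathbf c$ be the content of $T$, and let $\alpha(\mathbf c)=\E[\gamma\mid\mathbf c]$ be the average of $f$ on the cells of content $\mathbf c$. We first compare $\gamma$ with $\alpha(\mathbf c)$. The \emph{table} of two cells $T,T'$ is the matrix whose $(a,b)$ entry counts the positions where $T$ is $a$ and $T'$ is $b$. Let $g(X)$ be the average of $f(T)f(T')$ over the pairs with table $X$. Given $\mathbf c$, the variance of $\gamma$ is $\E g(X)-\E g(X')$. Here $X$ is the table of two independent vertices of $\Gamma$, and $X'$ is that of two independent cells of content $\mathbf c$.

By binomial and hypergeometric tail bounds, all entries of $X$ and $X'$ are $n/t^2+\Ot(\sqrt n)$. The two tables have the same margins, so they are connected by $\Ot(\sqrt n)$ operations, each adding $\pm\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ to a $2\times2$ submatrix. Such an operation is realized by swapping two entries $b,b'$ of $T'$. By symmetry, it changes $g$ by at most the probability, given $\mathbf c$, that the move $(b\to b',\,b'\to b)$ changes $f$. Hence (\ref{move}) gives $\E(\gamma-\alpha(\mathbf c))^2=\Ot(n^{-1/2})$.

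Finally, we compare $\alpha(\mathbf c)$ with $\alpha$. For $t=2$ they are equal, so let $d=t-2\ge1$. The contents of cells of $P_\ell$ lie in a coset of a fixed lattice of rank $d$. The balanced ones lie within distance $\Delta=\Ot(\sqrt n)$ of $\mathbf c_0=(n/t,\dots,n/t)$. By Stirling's formula, their probabilities $\pi(\mathbf c)$ are $O(n^{-d/2})$, and are proportional to $\exp(-t\|\mathbf c-\mathbf c_0\|^2/2n)$ up to bounded factors.

Join any two balanced contents $\mathbf c,\mathbf c'$ by a simple lattice path with bounded steps, staying within distance $O(1)$ of the segment between them. If $\mathbf v$ is on this path, then $\min(\pi(\mathbf c),\pi(\mathbf c'))=O(\pi(\mathbf v))$, and so $\pi(\mathbf c)\pi(\mathbf c')=O(n^{-d/2}\pi(\mathbf v))$. A given $\mathbf v$ lies on $O(\Delta^{d+1})$ paths, because the endpoint nearer to $\mathbf v$ is within distance $O(1)$ of a line through $\mathbf v$ and the other endpoint. Each step $\mathbf v\to\mathbf v'$ is the effect of one of a bounded number of moves, and $|\alpha(\mathbf v)-\alpha(\mathbf v')|$ is at most the probability, given the content $\mathbf v$, that this move changes $f$. Summing along the paths and using (\ref{move}), we get
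$$\E|\alpha(\mathbf c)-\alpha|\le\sum_{\mathbf c,\mathbf c'}\pi(\mathbf c)\pi(\mathbf c')|\alpha(\mathbf c)-\alpha(\mathbf c')|=O\bigl(n^{-d/2}\Delta^{d+1}/n\bigr)=\Ot(n^{-1/2}),$$
which completes the proof.
\end{proof}

\section{Partitions inside the cube}

In this section, we prove (\ref{formula}). Fix an integer $k=t^n/2+xN$ with $|x|\le\log n$, and put $y=\rho+x$. Let $Q$ be the convex, piecewise linear function that interpolates $(\ell-\rho)^2$ at the integers $\ell$. Then
$$D(x)=Q(y)+\tau(y)-\eps^2.$$

For the lower bound, we take all subsets of an antichain that lies partly on one level and partly on the next.

\begin{proposition}\label{lower}
We have $\log a_k\ge N\bigl(1-D(x)/(\kappa n)-\Ot(n^{-3/2})\bigr)$.
\end{proposition}

\begin{proof}
Let $\ell=\lfloor y\rfloor$ and $r=\lceil\log_tn\rceil$. Let $A$ be a lexicographic initial segment of $\{0,\dots,t-1\}^r$, of size $\gamma t^r$. It is an order ideal. Call a cell \emph{raised} if its first $r$ coordinates form an element of $A$, and let $\alpha$ be the proportion of raised cells in $P_\ell$. By conditioning on the content, we see that each prefix of length $r$ occurs in a proportion $t^{-r}(1+\Ot(n^{-1/2}))$ of $P_\ell$. Hence we can choose $A$ so that $\alpha=\{y\}+O(1/n)$, and then $\gamma=\{y\}+\Ot(n^{-1/2})$.

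Let $\mu_0$ consist of all levels below $\ell$ and of the raised cells of $P_\ell$. Let $\Phi$ consist of the other cells of $P_\ell$ and of the raised cells of $P_{\ell+1}$. The union of $\mu_0$ with any subset of $\Phi$ is a partition.

Since $A$ is an order ideal, the sum of $w_e$ over the covering pairs leaving $A$ equals its boundary in the Hamming graph, which is $t^r\tau(\gamma)$. By Lemma \ref{chain}(b), the probability that $S_\ell$ is raised and $S_{\ell+1}$ is not equals $b=\tau(y)/(\kappa n)+\Ot(n^{-3/2})$. Parts (a) and (c) of that lemma now give
$$|\Phi|=(1-\alpha)N_\ell+\bigl(\alpha-b+\Ot(n^{-3/2})\bigr)N_{\ell+1}=N\left(1-\frac{D(x)}{\kappa n}+\Ot(n^{-3/2})\right).$$
By the symmetry of the levels, $\sum_{i<\ell}N_i=t^n/2+N(\ell-\frac12-\rho)+\Ot(N/n)$. It follows that $k-|\mu_0|=|\Phi|/2+\Ot(N/n)$. Therefore
$$\log a_k\ge\log\binom{|\Phi|}{k-|\mu_0|}\ge|\Phi|-\Ot(N/n^2).\qedhere$$
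\end{proof}

We now set up the upper bound. A cell is \emph{free} for a partition $\mu$ if all its lower neighbors lie in $\mu$ and none of its upper neighbors does. Given $\mu$ of size $k$ and the random chain, let $M$ be the index such that $S_M\in\mu$ and $S_{M+1}\notin\mu$. Let $d^-$ be the number of lower neighbors of $S_{M+1}$ outside $\mu$, and let $d^+$ be the number of upper neighbors of $S_M$ in $\mu$. Thus $S_{M+1}$ is free when $d^-=0$, $S_M$ is free when $d^+=0$, and no other cell of the chain is free. A chain is \emph{good} if it contains exactly one free cell.

By the pigeonhole principle, there is a family $\mathcal F$ of at least $a_k/n$ partitions of size $k$ on which $\PP(d^-=0\mid\mu)$ varies by at most $1/n$. From now on, $\mu$ is uniform in $\mathcal F$ and independent of the chain, and $\xi_S$ is the indicator of $S\in\mu$.

For $0<p<1$, let $R$ contain each cell with probability $p$, independently of everything else. Using $H$ for Shannon entropy, define
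$$h_S(p)=H\bigl(\xi_S\bigm|R\setminus\{S\},\ \mu\cap R\setminus\{S\}\bigr),\qquad s(p)=\frac1N\sum_{S\in P}h_S(p).$$
The function $s$ is nonincreasing, and $s(p)\le t^n/N=O(\sqrt n)$. Give the cells independent uniform times in $[0,1]$, and apply the chain rule for entropy in the order of these times. Together with Proposition \ref{lower}, this yields
\begin{equation}\label{integral}
\int_0^1s(p)\,dp=\frac{\log|\mathcal F|}{N}\ge1-\Ot(1/n).
\end{equation}

A \emph{guess} for $\xi_S$ is a random variable $Z\in\{0,1,*\}$ computed from $R\setminus\{S\}$, from $\mu\cap R\setminus\{S\}$, and from randomness independent of $(\mu,R)$. It is \emph{wrong} if $Z=1-\xi_S$.

\begin{lemma}\label{guess}
For any guess $Z$ and any probability vector $(\theta_0,\theta_1)$,
$$h_S(p)\le\E\bigl[\one_{Z=*}\log(1/\theta_{\xi_S})\bigr]+3\log n\cdot\PP(Z\text{ is wrong})+O(n^{-3}).$$
\end{lemma}

\begin{proof}
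We have $h_S(p)\le H(\xi_S\mid Z)$. Apply Gibbs' inequality, comparing with the law $(\theta_0,\theta_1)$ when $Z=*$, and otherwise with the law that gives mass $1-n^{-3}$ to $Z$.
\end{proof}

Unless otherwise stated, we take $\theta_0=\theta_1=1/2$, so that the first term is $\PP(Z=*)$.

Call a cell \emph{low} if it has no lower neighbor in $R\setminus\mu$, and \emph{high} if it has no upper neighbor in $R\cap\mu$. All cells of $\mu$ are low, and all other cells are high. Let $u$ be the indicator that $S_{M+1}$ is low, and $v$ the indicator that $S_M$ is high. Given $\mu$ and the chain, these are independent, with means $(1-p)^{d^-}$ and $(1-p)^{d^+}$. We say that a \emph{failure} occurs at level $\ell$ in either of the following cases:
\begin{itemize}
\item $S_\ell\notin\mu$, but $S_{\ell+1}$ has no lower neighbor in $R\setminus\mu$ other than possibly $S_\ell$;
\item $S_\ell\in\mu$, but $S_{\ell-1}$ has no upper neighbor in $R\cap\mu$ other than possibly $S_\ell$.
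\end{itemize}
Let $\omega(p)$ be the expected number of central levels at which a failure occurs.

\begin{lemma}\label{dense}
Let $p\ge(\log^2n)/n$. We have:
\begin{enumerate}
\item[(a)] $\omega(p)\le O(1/n)\,\E\bigl[d^-(1-p)^{d^--1}+d^+(1-p)^{d^+-1}\bigr]+O(n^{-3})$. In particular, $\omega(p)=O(1/(pn))$.
\item[(b)] $s(p)\le\E[\one_{u\ne v}\,\nu_{M+u}]+\Ot(\omega(p))+O(n^{-2})$.
\item[(c)] $s(p)\le H(u)+\Ot(1/(pn))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\mu$, and condition on $S_{\ell+1}=T$, where $T$ is balanced and has $d\ge1$ lower neighbors outside $\mu$. By Lemma \ref{chain}(b), each lower neighbor of $T$ equals $S_\ell$ with probability $\Theta(1/n)$. So a failure of the first kind has probability $O(d(1-p)^{d-1}/n)$. This is negligible if $d>n/4$. If $d\le n/4$, then $S_\ell\in\mu$ with probability bounded away from zero, since $T$ has at least $n/3$ lower neighbors. In that event, $M=\ell$ and $d^-=d$. Summing over $T$ and $\ell$ gives the term with $d^-$, and the term with $d^+$ is dual. For the last claim, use $d(1-p)^{d-1}\le1/p$.

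(b) We guess $\xi_{S_\ell}$ with the help of the rest of the chain. Guess 1 if $S_\ell$ is not high, or if $S_{\ell+1}$ has no lower neighbor in $R\setminus\mu$ other than possibly $S_\ell$. Otherwise, guess 0 if $S_\ell$ is not low, or if $S_{\ell-1}$ has no upper neighbor in $R\cap\mu$ other than possibly $S_\ell$. In the remaining case, guess $*$. A wrong guess implies a failure at level $\ell$.

Suppose that the guess is $*$. Then $S_\ell$ is both low and high, $S_{\ell+1}$ is not low, and $S_{\ell-1}$ is not high. In particular, $S_{\ell+1}\notin\mu$ and $S_{\ell-1}\in\mu$. Hence either $\ell=M$ and $(u,v)=(0,1)$, or $\ell=M+1$ and $(u,v)=(1,0)$. In both cases $u\ne v$, $\ell=M+u$ and $\xi_{S_\ell}=1-u$. Now apply (\ref{average}) and Lemma \ref{guess}.

(c) Use the same guesses, with $\theta_0=\E u$.
\end{proof}

Comparing this lemma with (\ref{integral}) gives the local structure of $\mu$. Put $\psi=n^{7/8}$ and $p_0=(\log^2n)/\psi$.

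\begin{lemma}\label{structure}
\begin{enumerate}
\item[(a)] The random chain is good with probability $1-\Ot(n^{-1/2})$.
\item[(b)] For $p\ge p_0$, we have $u=1-v=\one_{d^-=0}$ with probability $1-\Ot(n^{-1/8})$.
\item[(c)] $\int_{p_0}^1\omega(p)\,dp=\Ot(n^{-9/8})$.
\item[(d)] For every $\mu\in\mathcal F$, $\PP(d^-=0\mid\mu)=1/2+\Ot(n^{-1/8})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{dense}, $s(p)\le\PP(u\ne v)+\Ot(1/(pn))$ when $p\ge(\log^2n)/n$. For smaller $p$ we use $s(p)=O(\sqrt n)$, and obtain $\int_0^{1/2}s\le1/2+\Ot(n^{-1/2})$. Since $s$ is nonincreasing, (\ref{integral}) implies that $s(p)\ge1-\Ot(n^{-1/2})$ for all $p\le1/2$. Thus
\begin{equation}\label{uv}
\PP(u=v)=\Ot\bigl(n^{-1/2}+1/(pn)\bigr)\qquad\text{for }(\log^2n)/n\le p\le1/2.
\end{equation}

If the chain is not good, then $d^-$ and $d^+$ are both zero or both positive. For $p=1/2$, this makes $u=v$ with conditional probability at least $1/4$, so (\ref{uv}) proves (a).

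If $d^-,d^+\le\psi$ and $p=1/\psi$, then $u=v=1$ with conditional probability at least $1/16$. By (\ref{uv}) and (a), outside an event of probability $\Ot(n^{-1/8})$, one of $d^-,d^+$ is zero and the other exceeds $\psi$. Since $(1-p)^{\psi-1}$ is negligible for $p\ge p_0$, we get (b). We also get (c), from Lemma \ref{dense}(a) and the identity $\int_0^1d(1-p)^{d-1}dp=1$ for $d\ge1$.

Finally, for $p=1/2$, Lemma \ref{dense}(c) gives $H(u)\ge1-\Ot(n^{-1/2})$, whence $\E u=1/2+\Ot(n^{-1/4})$. Part (d) follows from (b) and the choice of $\mathcal F$.
\end{proof}

When $p$ is much smaller than $1/n$, a typical cell has no neighbor in $R$, and the guesses above are of no use. In this range we sample cells on the same level instead.

\begin{lemma}\label{sparse}
We have $s(n^{-5/3})\le1+\Ot(n^{-1/4})$.
\end{lemma}

\begin{proof}
Let $p=n^{-5/3}$ and $r=\lceil n^{1/4}\rceil$, and fix a central level $\ell$. Let $T=S_{\ell+2}$, and let $S$ be uniform among the cells of $P_\ell$ below $T$. A balanced cell has $\frac12(n-n/t)^2(1+\Ot(n^{-1/2}))$ cells two levels below it, and the same estimate holds two levels above. By Lemma \ref{chain}(a), the laws of $S$ and $S_\ell$ therefore agree on balanced cells up to a factor $1+\Ot(n^{-1/2})$.

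Except with negligible probability, $R\setminus\{S\}$ contains at least $r$ cells of $P_\ell$ below $T$. Choose uniformly a sequence $S^1,\dots,S^r$ of distinct such cells. If $\xi$ is constant on them, guess that $\xi_S$ has the same value. In all other cases, guess $*$.

Given $\mu$, $T$ and the existence of the sample, the sequence $S,S^1,\dots,S^r$ is exchangeable. Let $b_\ell$ be the probability that $\xi$ is not constant on it. At most one of its members can differ from all the others, so the guess is wrong with probability at most $b_\ell/(r+1)$. It is $*$ with probability at most $b_\ell$, up to a negligible error. Hence
\begin{equation}\label{bl}
s(p)\le\bigl(1+\Ot(n^{-1/4})\bigr)\sum_{\ell\text{ central}}b_\ell+O(n^{-2}).
\end{equation}
Moreover, $b_\ell\le\PP(S\text{ is free})+rc_\ell$, where $c_\ell=\PP(S\text{ is not free and }\xi_S\ne\xi_{S^1})$.

To bound $c_\ell$, fix $\mu$ and a balanced triple $(T,S,S^1)$ for which this event holds. Pick $U\in P_{\ell-2}$ below both $S$ and $S^1$. Then $U\in\mu$ and $T\notin\mu$. We claim that some saturated chain from $U$ to $T$ is not good. Suppose that they all are. Two good chains that differ in only one cell have their free cells on the same level: either one of the two free cells belongs to both chains, or both lie on the level where the chains differ. Any two saturated chains from $U$ to $T$ are connected by such changes, so this level is the same for all of them. It is not $\ell$, because $S$ is not free. If it is above $\ell$, then $S$ and $S^1$ are both in $\mu$, and if it is below, then neither is. This contradiction proves the claim.

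Each chain from $U$ to $T$ arises from $O(1)$ triples. Both the triple and the chain have probability $\Theta(n^{-4}\,\PP(S_{\ell+2}=T))$, by Lemma \ref{chain}(b). Hence, up to a negligible error,
$$c_\ell=O\bigl(\PP(\text{the random chain is not good, and }\ell-2\le M\le\ell+1)\bigr).$$
By Lemma \ref{structure}(a), we have $\sum_\ell c_\ell=\Ot(n^{-1/2})$ and $\sum_\ell\PP(S_\ell\text{ is free})\le1+\Ot(n^{-1/2})$. So $\sum_\ell b_\ell\le1+\Ot(n^{-1/4})$, and the lemma follows from (\ref{bl}).
\end{proof}

Since $s$ is nonincreasing, Lemma \ref{sparse} gives
$$\int_0^{p_0}s(p)\,dp\le O(n^{-5/3}\sqrt n)+p_0\bigl(1+\Ot(n^{-1/4})\bigr)=p_0+\Ot(n^{-9/8}).$$
Put $\delta(p)=1-\E[\one_{u\ne v}\,\nu_{M+u}]$. By Lemmas \ref{dense}(b) and \ref{structure}(c), we obtain
\begin{equation}\label{delta}
\frac{\log|\mathcal F|}{N}\le1-\int_{p_0}^1\delta(p)\,dp+\Ot(n^{-9/8}).
\end{equation}

The error is now below $1/n$, and it remains to relate $\delta(p)$ to the size of $\mu$. Let $\mathcal W$ be the set of integers $\ell$ with $|\ell-\rho|\le K$, and let $L$ be the element of $\mathcal W$ nearest to $M+\one_{d^-=0}$. On a good chain, $L$ is the level of the free cell, truncated to $\mathcal W$.

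\begin{lemma}\label{mean}
We have $\E\bigl|\E[L\mid\mu]-y\bigr|=\Ot(1/K)$.
\end{lemma}

\begin{proof}
By (\ref{integral}) and (\ref{delta}), there is some $p$ for which $\E(1-\nu_{M+u})\le\delta(p)\le\Ot(1/n)$. By the definition of $\nu_\ell$, this implies
\begin{equation}\label{moment}
\E\min\bigl((M-\rho)^2,n\bigr)=\Ot(1).
\end{equation}
Since the levels are symmetric about $\rho$,
$$xN=\sum_{\ell\in\mathcal W}\left(|\mu\cap P_\ell|-\frac{N_\ell}{2}\right)+\sum_{\ell>\rho+K}|\mu\cap P_\ell|-\sum_{\ell<\rho-K}|P_\ell\setminus\mu|.$$
The chain meets the cells counted by the last two sums only if $|M-\rho|>K$, and then on $O(\min(|M-\rho|,\sqrt n\log n))$ central levels. By (\ref{average}) and (\ref{moment}), these two sums have expectation $\Ot(N/K)$. By Lemma \ref{chain}, the first sum, divided by $N$, equals
$$\E\Bigl[\sum_{\ell\in\mathcal W}\bigl(\one_{M\ge\ell}-\tfrac12\bigr)\Bigm|\mu\Bigr]+O(K^3/n).$$
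The inner sum equals $L-\rho+\frac12-\one_{d^-=0}$ when $|M-\rho|\le K-1$. Otherwise, which by (\ref{moment}) has probability $\Ot(K^{-2})$, it differs from that quantity by at most 1. The result now follows from Lemma \ref{structure}(d).
\end{proof}

\begin{theorem}\label{main}
Fix $t\ge2$, and let $a_k$ be the number of partitions of size $k$ inside $\{0,\dots,t-1\}^n$. Uniformly for all integers $k=t^n/2+xN$ with $|x|\le\log n$,
$$\log a_k=N\left(1-\frac{6\,D(x)}{(t^2-1)\,n}+O\bigl(n^{-26/25}\bigr)\right).$$
\end{theorem}

\begin{proof}
By Proposition \ref{lower}, we only need the upper bound. Fix $p\ge p_0$, and write
$$\delta(p)=\PP(u=v)+\E\bigl[\one_{u\ne v}(1-\nu_{M+u})\bigr].$$
We will show that the second term accounts for $Q(y)-\eps^2$, and the first for $\tau(y)$.

On the event of Lemma \ref{structure}(b), we have $u\ne v$ and
$$1-\nu_{M+u}\ge1-\nu_L\ge\frac{(L-\rho)^2-\eps^2}{\kappa n}-O(K^2n^{-4/3}).$$
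The complement of that event has probability $\Ot(n^{-1/8})$, and on it we still have $1-\nu_{M+u}\ge-O(n^{-4/3})$ and $(L-\rho)^2\le K^2$. By Jensen's inequality and Lemma \ref{mean},
$$\E(L-\rho)^2=\E Q(L)\ge Q(\E L)\ge Q(y)-\Ot(1/K).$$
Since $K^2n^{-1/8}=1/K$, we conclude that
\begin{equation}\label{quad}
\E\bigl[\one_{u\ne v}(1-\nu_{M+u})\bigr]\ge\frac{Q(y)-\eps^2-\Ot(1/K)}{\kappa n}.
\end{equation}

Next, let $\mathcal W'$ be $\mathcal W$ without its least element. Given $\mu$, $R$ and $\ell\in\mathcal W'$, define $f_\ell$ on $P_{\ell-1}\cup P_\ell$ as follows: on $P_\ell$ it is the indicator of being low, and on $P_{\ell-1}$ it is the indicator of not being high. Suppose that $f_\ell(S_{\ell-1})\ne f_\ell(S_\ell)$. If $\ell=M+1$, this means that $u=v$. If $\ell\le M$, then $S_\ell$ is low, so $S_{\ell-1}$ is high, and a failure occurs at level $\ell$. If $\ell\ge M+2$, then $S_{\ell-1}$ is high, so $S_\ell$ is low, and a failure occurs at level $\ell-1$. Different values of $\ell$ give different failures. Therefore
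\begin{equation}\label{cuts}
\sum_{\ell\in\mathcal W'}\PP\bigl(f_\ell(S_{\ell-1})\ne f_\ell(S_\ell)\bigr)\le\PP(u=v)+\omega(p).
\end{equation}

If $u=\one_{d^-=0}$ and there is no failure on a central level, then $S_\ell$ is low exactly when $L\ge\ell$. By Lemmas \ref{dense}(a) and \ref{structure}(b), this holds with probability $1-\Ot(n^{-1/8})$. Since $S_\ell$ is uniform up to an error $O(K^2/n)$, the average of $f_\ell$ on $P_\ell$ differs from $\alpha_\ell=\PP(L\ge\ell\mid\mu)$ by a quantity whose absolute value has expectation $\Ot(n^{-1/8})$. Apply Proposition \ref{iso} for each $\mu$ and $R$, and then Lemma \ref{tau}(a). The left side of (\ref{cuts}) is at least
$$\frac1{\kappa n}\Bigl(\E\sum_{\ell\in\mathcal W'}\tau(\alpha_\ell)-\Ot(Kn^{-1/8})\Bigr).$$
Notice that $\sum_{\ell\in\mathcal W'}\alpha_\ell=\E[L\mid\mu]-\min\mathcal W$. As $\tau$ is subadditive and has period 1, we get $\sum_\ell\tau(\alpha_\ell)\ge\tau(\E[L\mid\mu])$. Thus, by Lemma \ref{mean},
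\begin{equation}\label{wall}
\PP(u=v)\ge\frac{\tau(y)-\Ot(1/K)}{\kappa n}-\omega(p).
\end{equation}

Adding (\ref{quad}) and (\ref{wall}) gives $\delta(p)\ge D(x)/(\kappa n)-\Ot(n^{-25/24})-\omega(p)$ for all $p\ge p_0$. Substitute this into (\ref{delta}), and use Lemma \ref{structure}(c) and $a_k\le n|\mathcal F|$. The theorem follows, because $25/24>26/25$.
\end{proof}

\begin{remark}
For $t=2$ the formula is especially simple near the middle. If $n$ is even and $|x|\le1$, then $D(x)=|x|+\tau(x)$. If $n$ is odd and $|x|\le1/2$, then $D(x)=\tau(x+1/2)$. So, between the two maxima found by Korshunov, the rescaled graph of $\log a_k$ converges to the Takagi curve turned upside down.

The middle coefficient counts the \emph{balanced} monotone Boolean functions of $n$ variables, those taking each value equally often. For odd $n$, Theorem \ref{main} shows that their number is $2^{N(1-1/n+o(1/n))}$, where $N=\binom{n}{\lfloor n/2\rfloor}$.
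\end{remark}

\section{Peaks, and other shapes}

The function $D$ has a dense set of strict local minima. The error term in Theorem \ref{main} is small enough to detect polynomially many of them at once.

\begin{theorem}\label{peaks}
Fix $t\ge2$ and real numbers $x_1<x_2$, and let $\lambda=\{0,\dots,t-1\}^n$. For all $n$ large enough, $G_\lambda$ has at least $n^{1/100}$ peaks in the degrees between $t^n/2+x_1N$ and $t^n/2+x_2N$. In particular, $G_\lambda$ is nonunimodal.
\end{theorem}

\begin{proof}
Let $m$ be the largest integer such that $t^m\le n^{1/80}$, and set $h=t^{-3m}\ge n^{-3/80}$. Consider the points $x$ such that $x+\eps\in t^{-m}\mathbb{Z}$ and $[x-h,x+h]\subseteq(x_1,x_2)$. For $n$ large, there are more than $n^{1/100}$ of them, and these intervals are pairwise disjoint.

The function $x\mapsto D(x)-\tau(x+\eps)$ has bounded slope on $[x_1,x_2]$, and $m$ goes to infinity with $n$. So Lemma \ref{tau}(b) gives $D(x\pm h)\ge D(x)+h$. Let $k_-<k_0<k_+$ be the integers nearest to the degrees corresponding to $x-h$, $x$ and $x+h$. By Lemma \ref{tau}(a), this rounding changes $D$ by $\Ot(1/n)$. Since $3/80<1/25$, Theorem \ref{main} yields
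$$a_{k_-}<a_{k_0}>a_{k_+}.$$
Hence each of our intervals contains a peak.
\end{proof}

We have not tried to optimize the exponents, and our argument gives no useful estimate of the first dimension in which unimodality fails. It uses the symmetry of the cube at several points, but we expect the conclusion not to depend on it.

\begin{conjecture}
Fix $t\ge2$. As $n\to\infty$, the number of peaks of $G_\lambda$ goes to infinity, uniformly over all $n$-dimensional boxes $\lambda$ whose sides lie between $2$ and $t$.
\end{conjecture}

Finally, cubes of dimension at most three have a single peak, and all our examples require the dimension to grow. We close with a statement in fixed dimension, which is nearer to the conjecture of Stanley and Zanello \cite{SZ} and which our method does not reach.

\begin{conjecture}
There exists $n$ such that the number of peaks of $G_\lambda$, for $\lambda=\{0,\dots,t-1\}^n$, goes to infinity with $t$.
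\end{conjecture}

\end{document}
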